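\documentclass[journal,onecolumn,romanappendices]{IEEEtran}
\usepackage{amsmath,amssymb,bm,cite}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\va}{\mathbf{a}}\newcommand{\ve}{\mathbf{e}}\newcommand{\vf}{\mathbf{f}}
\newcommand{\vg}{\mathbf{g}}\newcommand{\vs}{\mathbf{s}}\newcommand{\vu}{\mathbf{u}}
\newcommand{\vv}{\mathbf{v}}\newcommand{\vw}{\mathbf{w}}\newcommand{\vx}{\mathbf{x}}
\newcommand{\vy}{\mathbf{y}}\newcommand{\vmu}{\bm{\mu}}
\newcommand{\mA}{\mathbf{A}}\newcommand{\mD}{\mathbf{D}}\newcommand{\mG}{\mathbf{G}}
\newcommand{\mI}{\mathbf{I}}\newcommand{\mJ}{\mathbf{J}}\newcommand{\mL}{\mathbf{L}}
\newcommand{\mM}{\mathbf{M}}\newcommand{\mR}{\mathbf{R}}\newcommand{\mT}{\mathbf{T}}
\newcommand{\mX}{\mathbf{X}}\newcommand{\Th}{\bm{\Theta}}
\newcommand{\sB}{\mathcal{B}}\newcommand{\sS}{\mathcal{S}}\newcommand{\sT}{\mathcal{T}}
\newcommand{\sW}{\mathcal{W}}\newcommand{\sZ}{\mathcal{Z}}
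\newcommand{\tp}{^{\mathsf T}}\newcommand{\hr}{^{\mathsf H}}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\im}{Im}

\begin{document}
\title{A Nonlinear Shannon Limit for the Split-Step Fiber Channel}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The split-step model of an optical fiber is a cascade of $K$ segments. Each segment applies a Kerr phase rotation and chromatic dispersion to a block of $n$ samples, and then adds Gaussian noise. The only upper bound on its capacity known to hold for arbitrarily long blocks is $\ln(1+\rho)$, where $\rho$ is the signal-to-noise ratio (SNR). In this paper, we ask whether the capacity of this channel saturates as the launch power grows.

We prove that it does. For every nonzero dispersion, every nonzero Kerr coefficient, and every $K\geq5$, the capacity per sample equals $\ln(1+\rho)/(2n)$ up to a term that is bounded uniformly in both $n$ and $\rho$. Hence, the long-block capacity is a bounded function of the SNR, for all coding and detection schemes. For $K=4$, it grows at most as $(\ln\ln\rho)^2$. The proof treats the cascade as a multiple-antenna phase-noise channel in which every sample has a separate oscillator in every segment.
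\end{abstract}

\section{Introduction}
The rates achieved over optical fibers by conventional transceivers stop growing beyond a certain launch power because of the Kerr nonlinearity~\cite{mitra,essiambre}. This effect is known as the \emph{nonlinear Shannon limit}. The rates in question, however, are only lower bounds on capacity. As Secondini and Forestieri~\cite{secondini} point out, the existence of a true limit, which no transceiver can overcome, has not been demonstrated.

Such a demonstration requires a converse, and few are available. Kramer, Yousefi, and Kschischang~\cite{kyk} studied the cascade of $K$ nonlinear, dispersive, and noisy segments defined by the split-step Fourier method. They showed that its capacity is at most $\ln(1+\rho)$, where $\rho$ is the signal-to-noise ratio (SNR); see also~\cite{ykk}. This is the capacity of a linear fiber, so the bound detects no nonlinear penalty. Without dispersion, the per-sample capacity grows as $0.5\ln\rho$~\cite{turitsyn,yk}. Further converses for the nondispersive case, which account for spectral broadening, are given in~\cite{kramer}.

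For the dispersive case, the closest result is due to Yousefi~\cite{yousefi}, who considered a slightly different split-step model with a fixed step size. He observed that at high power the nonlinear steps act as random phase rotations, and found that the capacity for a \emph{fixed} block length $n$ behaves as $\ln(\rho)/(2n)+O(1)$ as $\rho\to\infty$. This suggests that the capacity is bounded for long blocks, as noted in~\cite{sefidgaran}. It does not imply it, because the remainder is not controlled as a function of $n$, whereas the capacity of a channel with memory is obtained by letting $n\to\infty$ first. In the other direction, Sefidgaran and Yousefi~\cite{sefidgaran} showed that $0.5\ln\rho+O(1)$ is achievable for fixed $n$ if the step size shrinks fast enough with the SNR.

Our starting point is an observation from wireless communications. Khanzadi, Durisi, and Eriksson~\cite{khanzadi}, building on~\cite{lapidoth,lm}, compared antenna arrays driven by a common oscillator with arrays driven by separate oscillators. With a common oscillator, only a phase is lost. With separate oscillators at the transmitter, the signals are rotated independently before they are added, so the received \emph{amplitude} becomes random and coherent combining fails. Their converse separates amplitude from phase and applies duality with a Gamma distribution. Multiplexing gains for related models are bounded in~\cite{yang}.

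\paragraph*{Contributions}
We carry the separate-oscillator mechanism over to the cascade of~\cite{kyk}. Time samples take the place of antennas, the Kerr effect and the noise supply the oscillators, and dispersion adds the rotated signals. For all nonzero dispersion and Kerr coefficients and all $K\geq 5$, we prove that the capacity per sample satisfies
\begin{equation*}
C_n(\rho)\leq \frac{1}{2n}\ln(1+\rho)+\chi
\end{equation*}
for all $\rho$ and all sufficiently large even $n$. The constant $\chi$ depends on none of $n$, $\rho$, and $K$, and the first term cannot be improved. Letting $n\to\infty$ shows that the cascade has a true nonlinear Shannon limit. To our knowledge, this is the first converse for this channel that improves on $\ln(1+\rho)$ in the long-block limit. For $K=4$ we show that the long-block prelog is zero.

Our results concern the cascade with fixed segments. The constant $\chi$ depends on the parameters of a segment, and we do not evaluate it. We make no claim about the limit of vanishing step size or about the continuous-time nonlinear Schr\"odinger equation.

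\paragraph*{Notation}
Vectors and matrices are set in boldface, and $j=\sqrt{-1}$. Sample indices belong to $\mathbb{Z}_n$, the cyclic distance is $d(l,k)$, and $\kappa_{lk}=(1+d(l,k))^{-2}$. The submatrix of $\mD$ with rows in $\sS$ and columns in $\sT$ is $\mD_{\sS\sT}$. The norm $\|\cdot\|$ is Euclidean for vectors and spectral for matrices, and $\|\cdot\|_F$ is the Frobenius norm. The floor of a complex vector is taken in each real coordinate. We write $H$ for entropy, $h$ for differential entropy, $t^+=\max\{t,0\}$, and $\ln^+t=(\ln t)^+$. The letter $c$ denotes positive constants that depend only on the segment parameters $\beta$ and $\gamma$ and may change from line to line, and $X\lesssim Y$ means $X\leq cY$.

\section{Channel Model and Review of Known Cases}
Let $n$ be even. The channel of~\cite{kyk} maps $\vx=\vy^{(0)}\in\mathbb{C}^n$ to $\vy=\vy^{(K)}$ through
\begin{equation}\label{eq:io}
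\vy^{(i)}=\mD\,\psi\bigl(\vy^{(i-1)}\bigr)+\vw^{(i)},\qquad i=1,\dots,K.
\end{equation}
The Kerr map $\psi(s)=se^{j\gamma|s|^2}$ acts on each entry. The dispersion matrix $\mD$ is the unitary circulant matrix with entries
\begin{equation}\label{eq:D}
D_{lk}=\frac1n\sum_{q=-n/2}^{n/2-1}e^{-j\beta(2\pi q/n)^2}e^{j2\pi q(l-k)/n}.
\end{equation}
The real numbers $\beta$ and $\gamma$ are the normalized dispersion and Kerr coefficients of one segment and do not depend on $n$. The noise samples are i.i.d.\ $\mathcal{CN}(0,2)$ and independent of $\vx$. Any other noise variance can be absorbed into $\gamma$ by rescaling the field. The capacity per sample is
\begin{equation}
C_n(\rho)=\frac1n\sup I(\vx;\vy)
\end{equation}
where the supremum is taken subject to $\E\|\vx\|^2\leq 2n\rho$. Thus, $\rho$ is the SNR per segment. The long-block capacity is $C(\rho)=\limsup_{n\to\infty}C_n(\rho)$.

\begin{thm}[\cite{kyk}]\label{thm:kyk}
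For all $\beta$, $\gamma$, $K$, and $n$, we have $C_n(\rho)\leq\ln(1+\rho/K)\leq \ln(1+\rho)$.
\end{thm}

We next recall the cases in which the capacity is easily seen to be unbounded. We use the following fact. If an input parameter is uniform on $[0,T]$ and can be estimated with mean-square error $\sigma^2$, then it conveys at least $\ln T-0.5\ln(2\pi e\sigma^2)$ nats, and these amounts add over independent parameters.

\paragraph*{Linear Fiber or One Segment}
If $\gamma=0$ or $K=1$, the channel is an additive white Gaussian noise channel preceded by a norm-preserving bijection. Hence, $C_n(\rho)=\ln(1+\rho/K)$.

\paragraph*{Nondispersive Fiber or Two Segments}
If $\beta=0$, then $|y_k|$ estimates $|x_k|$ with mean-square error at most $2K^2$. If $K=2$, the same holds for the amplitudes of $\mD\hr\vy$ and $\mD\psi(\vx)$. Independent amplitudes, uniform on $[0,\sqrt{2\rho}]$, give $C_n(\rho)\geq0.5\ln(\rho/(2\pi eK^2))$ in both cases.

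\paragraph*{Fixed Block Length}
Since $\mD$ and $\psi$ preserve the norm, $\|\vy\|$ estimates $\|\vx\|$ with mean-square error at most $2nK^2$. Taking $\|\vx\|$ uniform on $[0,\sqrt{2n\rho}]$, we obtain for all parameters
\begin{equation}\label{eq:lb}
C_n(\rho)\geq\frac1{2n}\ln\frac{\rho}{2\pi eK^2}.
\end{equation}

\section{The Dispersive Nonlinear Cascade}
From now on, $\beta\neq0$ and $\gamma\neq0$.

\subsection{Reduction to Separate Oscillators}
The random-phase description of the cascade appears in~\cite{yousefi} as a limit for large inputs. We need a version that holds for every input, with a bounded error per sample. Let $\vs=\mD\psi(\vx)$, and let $\va$ be the vector with entries $a_k=(1+|s_k|)e^{j\arg s_k}$, where $\arg0=0$.

\begin{lem}\label{lem:red}
Let $K\in\{4,5\}$. There exist matrices $\Th_i=\diag(e^{j\theta_{i,k}})_{k\in\mathbb{Z}_n}$, $i=1,\dots,K-1$, whose phases are i.i.d., uniform on $[0,2\pi)$, and independent of $\vx$, such that
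\begin{equation}\label{eq:red}
\mD\hr\vy=\hat\vy+\ve+\mD\hr\vw^{(K)},\qquad \hat\vy=\Th_{K-1}\mD\cdots\Th_2\mD\Th_1\va.
\end{equation}
Here, $\E\|\ve\|^2\lesssim n$, and $\vw^{(K)}$ is independent of $(\vx,\hat\vy,\ve)$.
\end{lem}
\begin{IEEEproof}
See Appendix~\ref{app:red}.
\end{IEEEproof}

Each entry of $\mD\Th_1\va$ is the noiseless output of a multiple-input single-output channel with separate oscillators in the sense of~\cite{khanzadi}.

\subsection{Five or More Segments}
\begin{thm}\label{thm:main}
For every $\beta\neq0$ and $\gamma\neq0$ there exist finite constants $n_0=n_0(\beta)$ and $\chi=\chi(\beta,\gamma)$ such that, for all $K\geq5$, all even $n\geq n_0$, and all $\rho>0$,
\begin{equation}\label{eq:main}
\frac1{2n}\ln\frac{\rho}{2\pi eK^2}\leq C_n(\rho)\leq\frac1{2n}\ln(1+\rho)+\chi.
\end{equation}
In particular, $\sup_{\rho>0}C(\rho)\leq\chi<\infty$.
\end{thm}
\begin{IEEEproof}
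See Appendix~\ref{app:main}.
\end{IEEEproof}

\paragraph*{Remark 1}
The bound holds for every input distribution and concerns the full output field. It therefore covers digital backpropagation, shaping, and maximum-likelihood sequence detection. It also covers schemes in which the block length varies with the power: the rate stays bounded as soon as $n\geq\ln\rho$.

\paragraph*{Remark 2}
The proof does not use that the segments are identical. It applies unchanged when the first five segments have different nonzero coefficients $\beta_i$ and $\gamma_i$, for example dispersions of alternating sign. The constants then depend on these coefficients.

\subsection{Four Segments}
\begin{thm}\label{thm:four}
Let $\beta\neq0$, $\gamma\neq0$, and $K=4$. Then $C(\rho)\lesssim(\ln\ln\rho)^2$ for all $\rho\geq16$. In particular, $C(\rho)/\ln\rho\to0$ as $\rho\to\infty$.
\end{thm}
\begin{IEEEproof}
See Appendix~\ref{app:four}.
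\end{IEEEproof}

\subsection{Discussion}
We outline the proof of Theorem~\ref{thm:main}. The entries of $\mD$ have size $\kappa_{lk}$, so the typical size of the $l$th output sample is the envelope
\begin{equation}\label{eq:env}
A_l=\Bigl(\sum_k\kappa_{lk}^2|a_k|^2\Bigr)^{1/2}.
\end{equation}
Neighboring values of the envelope differ by a bounded factor. Apart from its overall level, it can therefore be described up to a constant factor with a bounded number of nats per sample. We show that the output reveals essentially nothing else: given $\vx$, its entropy is close to that of independent Gaussian samples of variances $A_l^2$.

Following~\cite{morgenshtern,koliander}, we bound this entropy through a Jacobian determinant and B\'ezout's theorem. For fixed $n$ it would be enough to know the rank of the Jacobian. For a bound that is uniform in $n$, the fraction of its singular values below $e^{-p}$ must be summable in $p$.

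To estimate this fraction, we cut the time axis into blocks whose length is polynomial in $p$. At exponential precision in $p$, the coupling between blocks has low rank, as in the fast multipole method~\cite{greengard}. We then average over the \emph{common} phase of a block, with the field that leaks in from the other blocks serving as a phase reference. Herman's subharmonicity argument~\cite{herman} (see also~\cite{craig}) shows that, out of any given subspace of directions, at most a fraction of order $(\ln p)/p$ escapes randomization, up to a small boundary term. One such step just fails to be summable. Two successive steps leave a fraction of order $(\ln p)^2/p^2$, which is summable. This is the reason for the difference between four and five segments.

\section{Conclusions}
We showed that the split-step fiber channel with at least five fixed segments has a bounded long-block capacity whenever both dispersion and nonlinearity are present. If either one is removed, the capacity is unbounded. For finite blocks, the only growth with power is the term $\ln(\rho)/(2n)$, which is achieved by modulating the energy of the block.

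We have not decided whether the capacity is bounded for $K=3$ or $K=4$, although for $K=4$ the prelog is zero. The value of the limit and its dependence on the step size also remain open.

\appendices
\section{Proof of Lemma~\ref{lem:red}}\label{app:red}
We first treat one sample. Fix $r\geq0$, let $w\sim\mathcal{CN}(0,2)$, and write $r+w=\sqrt{\xi}e^{j\alpha}$. The pair $(\xi,\alpha)$ has density
\begin{equation*}
f(\xi,\alpha)=\frac1{4\pi}\exp\bigl(-|\sqrt\xi e^{j\alpha}-r|^2/2\bigr)
\end{equation*}
and the phase of $\psi(r+w)$ is $\phi=\alpha+\gamma\xi\bmod2\pi$. For given $\alpha$ and $\phi$, this equation has one solution $\xi_i$ in each interval $[i\delta,(i+1)\delta)$, $i\geq0$, where $\delta=2\pi/|\gamma|$. The density of $\phi$ is therefore
\begin{equation*}
\frac1{2\pi}\int_0^{2\pi}\delta\sum_i f(\xi_i,\alpha)\,d\alpha.
\end{equation*}
The Riemann sum differs from $\int f(\xi,\alpha)\,d\xi$ by at most $\delta$ times the total variation of $f(\cdot,\alpha)$. This function is unimodal, so its total variation is at most $(2\pi)^{-1}\exp(-r^2\sin^2(\alpha)/2)$. Integrating over $\alpha$, we find that the density of $\phi$ is within $c/(1+r)$ of $1/(2\pi)$.

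Let $F_r$ be the distribution function of $\phi$ and set $\theta=2\pi F_r(\phi)$. Then $\theta$ is uniform and $|\theta-\phi|\leq c/(1+r)$. Hence, $|\psi(r+w)-re^{j\theta}|\leq|w|+c$. By circular symmetry, for every $s\in\mathbb{C}$ we obtain a uniform phase $\theta=\theta(s,w)$ with
\begin{equation}\label{eq:couple}
|\psi(s+w)-e^{j\theta}s|\leq|w|+c.
\end{equation}

Now let $\vs^{(i)}=\vy^{(i)}-\vw^{(i)}$ and $\theta_{i,k}=\theta(s^{(i)}_k,w^{(i)}_k)$. Given $\vx$ and $\vw^{(1)},\dots,\vw^{(i-1)}$, the phases in $\Th_i$ are i.i.d.\ and uniform. This gives the claimed joint law. By~\eqref{eq:couple},
\begin{equation*}
\vs^{(i+1)}=\mD\bigl(\Th_i\vs^{(i)}+\ve^{(i)}\bigr),\qquad \E\|\ve^{(i)}\|^2\lesssim n.
\end{equation*}
We iterate this identity and use that all matrices are unitary and that $\|\vs^{(1)}-\va\|^2=n$. This yields~\eqref{eq:red}. The construction does not involve $\vw^{(K)}$.

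\section{Two Properties of the Dispersion Matrix}\label{app:D}
The periodic extension of $e^{-j\beta\omega^2}$ from $[-\pi,\pi]$ is continuous. Integrating by parts, we see that its Fourier coefficients satisfy
\begin{equation}\label{eq:bm}
b_m=\frac1{2\pi}\int_{-\pi}^{\pi}e^{-j\beta\omega^2+jm\omega}d\omega
=-2j\beta e^{-j\beta\pi^2}\frac{(-1)^m}{m^2}+O(|m|^{-3}).
\end{equation}
They are absolutely summable, so~\eqref{eq:D} gives
\begin{equation}\label{eq:alias}
D_{lk}=\sum_{q\in\mathbb{Z}}b_{l-k+qn}.
\end{equation}

\begin{lem}\label{lem:entries}
There exists $n_0(\beta)$ such that $\kappa_{lk}\lesssim|D_{lk}|\lesssim\kappa_{lk}$ for all even $n\geq n_0$ and all $l,k$.
\end{lem}
\begin{IEEEproof}
The upper bound follows from~\eqref{eq:bm} and~\eqref{eq:alias}. Since $n$ is even, the leading terms of the summands in~\eqref{eq:alias} all have the same phase. This gives the lower bound when $d(l,k)$ exceeds a constant $d_0(\beta)$. For $|l-k|\leq d_0$ we have $D_{lk}\to b_{l-k}$ as $n\to\infty$, so it remains to show that no $b_m$ vanishes.

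After completing the square, and conjugating if necessary, $b_m$ is a nonzero multiple of $\int_{t_0}^{t_1}e^{jt^2}dt$ for some $t_0<t_1$. If $t_0\geq0$, then
\begin{equation*}
\im\Bigl\{e^{-jt_0^2}\int_{t_0}^{t_1}e^{jt^2}dt\Bigr\}=\int_0^{t_1^2-t_0^2}\frac{\sin\tau}{2\sqrt{\tau+t_0^2}}\,d\tau>0
\end{equation*}
because the weight multiplying $\sin\tau$ is positive and strictly decreasing. The case $t_1\leq0$ is symmetric. If $t_0<0<t_1$, the integral is a sum of two integrals starting at $0$, each with positive imaginary part.
\end{IEEEproof}

\begin{lem}\label{lem:rank}
Let $p$ be an integer larger than a constant depending on $\beta$, let $B=p^6$, and let $n\geq4B$. For every interval $\sB\subset\mathbb{Z}_n$ with $B\leq|\sB|\leq2B$, the matrix $\mD_{\sB\sB^c}$ is the sum of a matrix of rank at most $5p^4$ and a matrix whose entries are bounded by $e^{-10p}\kappa_{lk}$. Moreover, at most $5p^4$ singular values of $\mD_{\sB\sB}$ are below $1/2$.
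\end{lem}
\begin{IEEEproof}
Let $\Delta$ be the forward difference. The $p$th difference of the sequence $(-1)^mb_m$ has modulus
\begin{equation*}
\frac1{2\pi}\Bigl|\int_{-\pi}^{\pi}(1+e^{j\omega})^pe^{-j\beta\omega^2}e^{jm\omega}d\omega\Bigr|\leq\Bigl(\frac{cp}{|m|}\Bigr)^p.
\end{equation*}
Here, we integrated by parts $p$ times. There are no boundary terms because $(1+e^{j\omega})^p$ vanishes to order $p$ at $\pm\pi$. The $p$th derivative of $(1+e^{j\omega})^pe^{-j\beta\omega^2}$ is at most $p!\,c^p$ by Cauchy's estimate on discs of radius one. By~\eqref{eq:alias}, the function $F_k(l)=(-1)^{l-k}D_{lk}$ thus satisfies $|\Delta^pF_k(l)|\leq(cp/d(l,k))^p$.

Assign the first and last $p^4$ rows of $\mD_{\sB\sB^c}$ to the low-rank part. Split the other rows into at most $2p^3+1$ intervals of length at most $p^3$. On each interval, replace $F_k$ by its Newton polynomial of degree less than $p$ based at the left endpoint. The resulting matrix has rank at most $2p^4+p(2p^3+1)\leq5p^4$.

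Let $d'\geq p^4$ be the distance from $k\notin\sB$ to one of these intervals. The remainder in Newton's formula on that interval is at most
\begin{equation*}
\binom{p^3}{p}\Bigl(\frac{cp}{d'}\Bigr)^p\leq\Bigl(\frac{cp^3}{d'}\Bigr)^2\Bigl(\frac cp\Bigr)^{p-2}.
\end{equation*}
Since $1+d(l,k)\leq3d'$ on the interval, this is at most $e^{-10p}\kappa_{lk}$ for large $p$.

The row and column sums of $(\kappa_{lk})$ are bounded, so the remainder has norm less than $1/2$. Hence, at most $5p^4$ singular values of $\mD_{\sB\sB^c}$ exceed $1/2$. The last claim follows from $\mD_{\sB\sB}\mD_{\sB\sB}\hr=\mI-\mD_{\sB\sB^c}\mD_{\sB\sB^c}\hr$.
\end{IEEEproof}

\section{Proof of Theorem~\ref{thm:main}}\label{app:main}
The proof has five parts. Appendix~\ref{app:env} collects estimates on the envelope. Appendix~\ref{app:jac} bounds the mutual information in terms of the singular values of a random matrix. Appendices~\ref{app:block} and~\ref{app:count} count the small singular values, and Appendix~\ref{app:end} combines the results. In the first four parts $K\in\{4,5\}$, so that they can be reused for Theorem~\ref{thm:four}. Throughout, $n\geq n_0$ is even.

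\subsection{The Envelope}\label{app:env}
\begin{lem}\label{lem:ball}
Let $\vg\neq\mathbf{0}$ be deterministic and let $g=\sum_kg_ke^{j\theta_k}$, with i.i.d.\ uniform phases. Then $\E|g|^4\leq2\|\vg\|^4$, and $\Pr\{|g|\leq t\|\vg\|\}\lesssim\sqrt t$ for all $t>0$.
\end{lem}
\begin{IEEEproof}
The first claim follows by expanding the fourth power. For the second, let $\|\vg\|=1$. The Bessel function $J_0(\tau)$ equals $1-\tau^2/4+O(\tau^4)$ near zero, has modulus less than one elsewhere, and is $O(|\tau|^{-1/2})$ at infinity. Hence, $|J_0(\tau)|\leq(1+c_0\tau^2)^{-1/4}$ for an absolute constant $c_0>0$. The characteristic function $\varphi$ of the real part of $g$ therefore satisfies
\begin{equation*}
|\varphi(\tau)|=\prod_k|J_0(|g_k|\tau)|\leq(1+c_0\tau^2)^{-1/4}.
\end{equation*}
Esseen's inequality~\cite{esseen} bounds the probability that a real random variable lies in $[-t,t]$ by an absolute constant times $t\int_{-1/t}^{1/t}|\varphi(\tau)|\,d\tau$. This gives the claim.
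\end{IEEEproof}

The weights satisfy
\begin{equation}\label{eq:kappa}
\kappa_{lq}\geq\kappa_{lk}\kappa_{kq},\qquad\sum_q\kappa_{lq}\kappa_{qk}\lesssim\kappa_{lk},\qquad\sum_q\kappa_{lq}^2\kappa_{qk}^2\lesssim\kappa_{lk}^2.
\end{equation}
The last two bounds hold because $d(l,q)$ or $d(q,k)$ is at least $d(l,k)/2$. Consequently, the envelope~\eqref{eq:env}, which is a function of $\vx$, satisfies
\begin{equation}\label{eq:A}
A_l\geq1,\qquad A_l\geq\kappa_{lk}A_k,\qquad\sum_k\kappa_{lk}^2A_k^2\lesssim A_l^2.
\end{equation}
Define
\begin{equation}
\vu=\Th_2\mD\Th_1\va,\qquad\vv=\mD\vu,\qquad\vu'=\Th_3\vv,\qquad\vv'=\mD\vu'.
\end{equation}
Then $\hat\vy=\vu'$ for $K=4$ and $\hat\vy=\Th_4\vv'$ for $K=5$. By Lemma~\ref{lem:entries} and~\eqref{eq:kappa}, the $l$th entry $z_l$ of any of these vectors has the form $\sum_kV_{lk}a_ke^{j\theta_{1,k}}$, where the $V_{lk}$ are independent of $\Th_1$ and $|V_{lk}|\lesssim\kappa_{lk}$. Lemma~\ref{lem:ball} gives
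\begin{equation}\label{eq:mom}
\E\bigl[|z_l|^4\,\big|\,\vx\bigr]\lesssim A_l^4.
\end{equation}
We next apply Lemmas~\ref{lem:entries} and~\ref{lem:ball} with respect to $\Th_1$ and to $\Th_2$. Since $|u_l|$ does not depend on $\Th_2$, we obtain
\begin{equation}\label{eq:small}
\Pr\{|u_l|\leq tA_l\,|\,\vx\}\lesssim\sqrt t,\qquad\Pr\{|v_l|\leq t|u_l|\,|\,\vx\}\lesssim\sqrt t.
\end{equation}
In particular, $\E\ln^+(A_l/|v_l|)\lesssim1$.

\subsection{From Mutual Information to Singular Values}\label{app:jac}
\paragraph*{Output Entropy}
Let $\lambda_l=\lfloor\ln A_l\rfloor$. By~\eqref{eq:A}, $|\lambda_{l+1}-\lambda_l|\leq2$, so $H(\lambda_0,\dots,\lambda_{n-1})\leq H(\lambda_0)+n\ln5$. Given these integers, we bound the entropy of $\mD\hr\vy$ by its cross-entropy with independent $\mathcal{CN}(0,e^{2\lambda_l})$ variables. By~\eqref{eq:red}, \eqref{eq:mom}, and $\lambda_l\geq0$, we have $\sum_l\E[e^{-2\lambda_l}|(\mD\hr\vy)_l|^2]\lesssim n$. Therefore,
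\begin{equation}\label{eq:hy}
h(\vy)\leq H(\lambda_0)+2\sum_l\E\ln A_l+cn.
\end{equation}

\paragraph*{Conditional Entropy}
The integer vector $\lfloor\hat\vy\rfloor-\lfloor\mD\hr\vy\rfloor\in\mathbb{Z}^{2n}$ has second moment at most $cn$, and hence entropy at most $cn$. Thus, $H(\lfloor\hat\vy\rfloor\,|\,\vy)\leq cn$. Furthermore, $h(\vy\,|\,\vx,\lfloor\hat\vy\rfloor)\geq h(\vw^{(K)})\geq0$. It follows that
\begin{equation}\label{eq:hyx}
h(\vy\,|\,\vx)=h(\vy\,|\,\vx,\lfloor\hat\vy\rfloor)+I(\lfloor\hat\vy\rfloor;\vy\,|\,\vx)\geq H(\lfloor\hat\vy\rfloor\,|\,\vx,\Th_1)-cn.
\end{equation}
Fix $\vx$ and $\Th_1$, and regard $\hat\vy\in\mathbb{R}^{2n}$ as a function of the remaining phases, of which there are at most $3n$. Let $\mJ$ be its Jacobian matrix.

\begin{lem}\label{lem:bezout}
For fixed $\vx$ and $\Th_1$, we have $H(\lfloor\hat\vy\rfloor)\geq\frac12\E\ln\det(\mI+\mJ\mJ\tp)-cn$.
\end{lem}
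\begin{IEEEproof}
By the Cauchy--Binet formula, $\det(\mI+\mJ\mJ\tp)$ is the sum of the squares of all square minors $\det\mJ_{\sS\sT}$, including the empty minor, which equals one. There are at most $2^{5n}$ of them.

Fix $\sS$, $\sT$, and the phases outside $\sT$. The entries of $\hat\vy$ are polynomials of degree at most three in the cosines and sines of the phases in $\sT$, and these variables obey $|\sT|$ quadratic equations. By B\'ezout's theorem~\cite[Sec.~11.5]{bcr}, the number of nondegenerate solutions of a square polynomial system is at most the product of the degrees. Hence, each value of $\hat\vy_{\sS}$ has at most $6^{|\sT|}\leq6^{2n}$ preimages at which $\det\mJ_{\sS\sT}\neq0$.

For every unit cube $Q$, the area formula now gives $\E[|\det\mJ_{\sS\sT}|\,1\{\hat\vy\in Q\}]\leq6^{2n}$. Summing over the minors, we obtain
\begin{equation*}
\E\bigl[\det(\mI+\mJ\mJ\tp)^{1/2}\,\big|\,\hat\vy\in Q\bigr]\leq\frac{2^{5n}6^{2n}}{\Pr\{\hat\vy\in Q\}}.
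\end{equation*}
Take logarithms, apply Jensen's inequality, and average over the cubes of the integer lattice.
\end{IEEEproof}

\paragraph*{The Jacobian}
Define the real $n\times n$ matrices $\mM$ and $\mM'$ by
\begin{equation}
M_{lk}=\im\{v_l^*D_{lk}u_k\},\qquad M'_{lk}=\im\{(v'_l)^*D_{lk}u'_k\}.
\end{equation}
With $\mA=\diag(A_l)$, set
\begin{equation}
\mG=\mM\tp\mA^{-2}\quad(K=4),\qquad\qquad\mG=\begin{bmatrix}\mM\tp\\ \mM'\end{bmatrix}\mA^{-2}\quad(K=5)
\end{equation}
and let $\sigma_1\geq\dots\geq\sigma_n$ be the singular values of $\mG$.

Let $K=5$. Multiply each column of $\mJ$, viewed as a complex vector, by the unitary matrix $\diag(v_l^*/|v_l|)(\Th_4\mD\Th_3)\hr$. This does not change $\det(\mI+\mJ\mJ\tp)$. The columns belonging to $\theta_{2,k}$, $\theta_{4,k}$, and $\theta_{3,k}$ then have $l$th entries
\begin{equation*}
\frac{jv_l^*D_{lk}u_k}{|v_l|},\qquad\frac{j(D_{kl}u'_l)^*v'_k}{|v_l|},\qquad j|v_l|\,1\{l=k\}
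\end{equation*}
respectively. Listing real parts above imaginary parts, the Jacobian becomes
\begin{equation}\label{eq:tri}
\begin{bmatrix}\diag(|v_l|)^{-1}\bigl[\,-\mM\;\;\;(\mM')\tp\,\bigr]&\mathbf{0}\\ \star&\diag(|v_l|)\end{bmatrix}.
\end{equation}
For $K=4$ the same holds with $\Th_3$ in place of $\Th_4\mD\Th_3$ and without the block $(\mM')\tp$.

Let $0\leq q\leq n$. By the Cauchy--Binet formula, $\mG$ has a $q\times q$ minor of modulus at least $2^{-3n/2}\sigma_1\cdots\sigma_q$. Let $\sS$ be its set of columns. Take the corresponding minor of the upper left block of~\eqref{eq:tri} and extend it by the whole lower right block. This gives
\begin{equation*}
\det(\mI+\mJ\mJ\tp)^{1/2}\geq2^{-3n/2}\,\sigma_1\cdots\sigma_q\prod_{l\in\sS}A_l^2\prod_{l\notin\sS}|v_l|.
\end{equation*}
This holds for each realization, so $q$ may be random. We combine it with~\eqref{eq:hy}, \eqref{eq:hyx}, Lemma~\ref{lem:bezout}, and $\E\ln^+(A_l/|v_l|)\lesssim1$, and obtain
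\begin{equation}\label{eq:master}
I(\vx;\vy)\leq cn+H(\lambda_0)+\E\Bigl[\sum_{l\notin\sS}\ln A_l\Bigr]+\E\Bigl[\sum_{i=1}^q\ln^+\frac1{\sigma_i}\Bigr],\qquad|\sS|=q.
\end{equation}

\subsection{Averaging over the Common Phase of a Block}\label{app:block}
For a linear map $\mT$ between Euclidean spaces, let $N(\mT,\epsilon)$ be the number of eigenvalues of $\mT\tp\mT$ that are at most $\epsilon^2$. Equivalently, it is the largest dimension of a subspace on which $\|\mT\vmu\|\leq\epsilon\|\vmu\|$.

\begin{lem}\label{lem:herman}
Let $p\geq2$, $B=p^6$, and $|\sB|\leq4B$. Assume that at most $r$ singular values of $\mD_{\sB\sB}$ are below $1/B$. Let $\vg,\vf\in\mathbb{C}^{\sB}$ have entries with moduli in $[B^{-17},B^{17}]$. For $|t|=1$, define
\begin{equation*}
\mT(t)=\im\bigl\{\diag(\vf+t\mD_{\sB\sB}\vg)^*\,\mD_{\sB\sB}\diag(t\vg)\bigr\}.
\end{equation*}
Then $\|\mT(t)\|\leq B^{36}$. If $t$ is uniform on the unit circle, then for every fixed subspace $\sW\subset\mathbb{R}^{\sB}$,
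\begin{equation}\label{eq:herman}
\E\,N\bigl(\mT(t)|_{\sW},e^{-p}\bigr)\leq2r+\frac{72\ln B}{p}\dim\sW.
\end{equation}
\end{lem}
\begin{IEEEproof}
Since $\|\mD_{\sB\sB}\|\leq1$, we have $\|\mT(t)\|\leq(1+2\sqrt B)B^{34}\leq B^{36}$. On the unit circle,
\begin{equation*}
\mT(t)=t\mT_++\mT_0+t^{-1}\mT_+^*,\qquad\mT_+=\frac1{2j}\diag(\vf)^*\mD_{\sB\sB}\diag(\vg)
\end{equation*}
where $\mT_0$ does not depend on $t$ and the asterisk denotes entrywise conjugation.

Let $\sW_0$ consist of the $\vmu\in\sW$ for which $\diag(\vg)\vmu$ is orthogonal to the right singular vectors of $\mD_{\sB\sB}$ with singular values below $1/B$. It has codimension at most $2r$ in $\sW$. Let $m=\dim\sW_0$, and let the columns of $\mX$ be an orthonormal basis of $\sW_0$. The orthogonality conditions also hold on the complex span of these columns. Hence, all $m$ singular values of $\mT_+\mX$ are at least $B^{-35}/2\geq B^{-36}$.

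Let $\bm\Phi(\tau)$ be the vector of $m\times m$ minors of $(\mT_++\tau\mT_0+\tau^2\mT_+^*)\mX$. Its entries are polynomials in $\tau\in\mathbb{C}$, so $\ln\|\bm\Phi(\tau)\|$ is subharmonic. By the Cauchy--Binet formula, $\|\bm\Phi(1/t)\|$ is the product of the singular values $\varsigma_i(t)$ of $\mT(t)\mX$. The mean-value inequality gives
\begin{equation*}
\E\sum_{i=1}^m\ln\frac{B^{36}}{\varsigma_i(t)}\leq36m\ln B-\ln\|\bm\Phi(0)\|\leq72m\ln B.
\end{equation*}
Every term on the left is nonnegative, and every term with $\varsigma_i(t)\leq e^{-p}$ is at least $p$. This bounds $\E\,N(\mT(t)|_{\sW_0},e^{-p})$ by $72m\ln(B)/p$. Passing from $\sW_0$ to $\sW$ adds at most $2r$.
\end{IEEEproof}

\subsection{Counting the Small Singular Values}\label{app:count}
\begin{lem}\label{lem:count}
For $K\in\{4,5\}$, every $\vx$, and every integer $p\geq2$,
\begin{equation}\label{eq:count}
\E\Bigl[\bigl(N(\mG,e^{-5p})-1\bigr)^+\,\Big|\,\vx\Bigr]\lesssim n\Bigl(\frac{\ln p}{p}\Bigr)^{K-3}.
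\end{equation}
\end{lem}
\begin{IEEEproof}
We condition on $\vx$ throughout. Since $N\leq n$, we may assume that $p$ exceeds any given constant. Let $B=p^6$. For an interval $\sB$, let $\mG_{\sB}$ be defined as $\mG$, with $\mM_{\sB\sB}$, $\mM'_{\sB\sB}$, and $\mA_{\sB\sB}$ in place of $\mM$, $\mM'$, and $\mA$.

\emph{Step 1: Reduction to blocks.}
Suppose first that $n\geq4B$. Partition $\mathbb{Z}_n$ into intervals $\sB$ with lengths in $[B,2B]$. By Lemma~\ref{lem:rank}, $\mG=\tilde\mG+\mL+\mR$, where $\tilde\mG$ is the direct sum of the $\mG_{\sB}$ and $\rank\mL\lesssim p^4n/B=n/p^2$. The entries of $\mR$ in column $l$ are bounded by $e^{-10p}\kappa_{lk}|v_l||u_k|/A_l^2$ and $e^{-10p}\kappa_{lk}|u'_l||v'_k|/A_l^2$. By the Cauchy--Schwarz inequality, \eqref{eq:mom}, and~\eqref{eq:A},
\begin{equation*}
\E\|\mR\|_F^2\lesssim e^{-20p}\sum_{l,k}\kappa_{lk}^2A_k^2/A_l^2\lesssim ne^{-20p}.
\end{equation*}
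At most $e^{10p}\|\mR\|_F^2$ singular values of $\mR$ exceed $e^{-5p}$. Restricting to the kernel of $\mL$ and to the orthogonal complement of the corresponding singular vectors, we get
\begin{equation}\label{eq:blocks}
\E\,N(\mG,e^{-5p})\leq\sum_{\sB}\E\,N(\mG_{\sB},2e^{-5p})+cn/p^2.
\end{equation}

If $n<4B$, we use the single interval $\sB=\mathbb{Z}_n\setminus\{0\}$. Restricting to vectors with $\mu_0=0$ and deleting rows gives
\begin{equation}\label{eq:oneblock}
N(\mG,e^{-5p})\leq1+N(\mG_{\sB},2e^{-5p}).
\end{equation}
In this case, unitarity shows that the smallest singular value of $\mD_{\sB\sB}$ is $|D_{00}|$, which exceeds $1/B$ by Lemma~\ref{lem:entries}.

In both cases, $|\sB|\leq4B$ and the assumption on $\mD_{\sB\sB}$ in Lemma~\ref{lem:herman} holds with $r\leq5|\sB|/p^2$. By~\eqref{eq:blocks} and~\eqref{eq:oneblock}, it suffices to prove that
\begin{equation}\label{eq:goal}
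\E\,N(\mG_{\sB},2e^{-5p})\lesssim|\sB|\Bigl(\frac{\ln p}{p}\Bigr)^{K-3}.
\end{equation}

\emph{Step 2: The reference fields.}
Let $k_0\notin\sB$ be adjacent to $\sB$. The matrix $\mG_{\sB}$ does not change when $\va$ is multiplied by a positive number, so we may assume that $A_{k_0}=1$. (The property $A_l\geq1$ is not used in this lemma.) By~\eqref{eq:A}, $B^{-2}\lesssim A_l\lesssim B^2$ on $\sB$. Define
\begin{equation*}
\vf=\mD_{\sB\sB^c}\vu_{\sB^c},\qquad\vf'=\mD_{\sB\sB^c}\vu'_{\sB^c}.
\end{equation*}
Let $\Omega$ be the event that all entries of $\vu_{\sB}$ and $\vf$ have moduli in $[B^{-17},B^{17}]$. Let $\Omega'$ be the same event for $\vu'_{\sB}$ and $\vf'$. We claim that each event fails with probability at most $c/B$.

The upper bounds follow from Markov's inequality and~\eqref{eq:mom}, whose proof also applies to $\vf$ and $\vf'$. For the lower bounds, we apply Lemma~\ref{lem:ball} to $f_l$ with respect to $\Th_2$ and to $f'_l$ with respect to $\Th_3$, and we use~\eqref{eq:small}. Each of the inequalities
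\begin{equation*}
|u_l|>\frac{A_l}{B^4},\qquad|v_l|>\frac{|u_l|}{B^4},\qquad|f_l|>\frac{|D_{lk_0}u_{k_0}|}{B^4},\qquad|f'_l|>\frac{|D_{lk_0}v_{k_0}|}{B^4}
\end{equation*}
then fails with probability at most $c/B^2$. We require them for all $l\in\sB$, and the first two also for $l=k_0$. Since $|u'_l|=|v_l|$ and $|D_{lk_0}|\gtrsim B^{-2}$, they imply that all the moduli in question are at least a constant times $B^{-16}$. The union bound proves the claim.

\emph{Step 3: First averaging.}
Multiply the entries of $\Th_2$ indexed by $\sB$ by a common, independent, uniform phase factor $t$. This leaves the joint law of the phases unchanged. It does not affect $\vf$ or the event $\Omega$, and it turns $\mM_{\sB\sB}$ into the matrix $\mT(t)$ of Lemma~\ref{lem:herman} with $\vg=\vu_{\sB}$. We apply that lemma on $\Omega$, with the whole space $\mathbb{R}^{\sB}$ as the subspace, and obtain
\begin{equation}\label{eq:first}
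\E\,N(\mM_{\sB\sB},e^{-p})\lesssim\frac{|\sB|}{p^2}+|\sB|\frac{\ln p}{p}+\frac{|\sB|}{B}\lesssim|\sB|\frac{\ln p}{p}.
\end{equation}
Let $\sW$ be the span of the eigenvectors of $\mM_{\sB\sB}\mM_{\sB\sB}\tp$ with eigenvalues at most $e^{-4p}$. Because $\mM_{\sB\sB}$ is square, $\dim\sW\leq N(\mM_{\sB\sB},e^{-p})$. The subspace $\sW$ depends only on $\Th_1$ and $\Th_2$.

Take a subspace of dimension $N(\mG_{\sB},2e^{-5p})$ on which $\mG_{\sB}$ has norm at most $2e^{-5p}$, and let $\sZ$ be its image under $\mA_{\sB\sB}^{-2}$. Since $A_l^2\lesssim B^4$ and $p$ is large, every $\vmu\in\sZ$ satisfies
\begin{equation}\label{eq:Z}
\|\mM_{\sB\sB}\tp\vmu\|\leq e^{-4p}\|\vmu\|\qquad\text{and, if $K=5$,}\qquad\|\mM'_{\sB\sB}\vmu\|\leq e^{-4p}\|\vmu\|.
\end{equation}
Let $\bm\Pi$ be the orthogonal projection onto $\sW$. The first inequality in~\eqref{eq:Z} gives $\|\vmu-\bm\Pi\vmu\|\leq e^{-2p}\|\vmu\|$. Hence, $\bm\Pi$ is injective on $\sZ$ and $\dim\sZ\leq\dim\sW$. Together with~\eqref{eq:first}, this proves~\eqref{eq:goal} for $K=4$.

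\emph{Step 4: Second averaging.}
Let $K=5$. On $\Omega'$ we have $\|\mM'_{\sB\sB}\|\leq B^{36}$. For $\vmu\in\sZ$ and large $p$, it follows that
\begin{equation*}
\|\mM'_{\sB\sB}\bm\Pi\vmu\|\leq(e^{-4p}+B^{36}e^{-2p})\|\vmu\|\leq e^{-p}\|\bm\Pi\vmu\|.
\end{equation*}
Thus, $\dim\sZ\leq N(\mM'_{\sB\sB}|_{\sW},e^{-p})$ on $\Omega'$. Now multiply the entries of $\Th_3$ indexed by $\sB$ by a common, independent, uniform phase factor. This does not affect $\sW$, $\vf'$, or $\Omega'$. Lemma~\ref{lem:herman}, applied to $\vu'_{\sB}$ and $\vf'$, gives
\begin{equation*}
\E\dim\sZ\lesssim\frac{|\sB|}{p^2}+\frac{\ln p}{p}\,\E\dim\sW+\frac{|\sB|}{B}\lesssim|\sB|\Bigl(\frac{\ln p}{p}\Bigr)^2
\end{equation*}
where the last step uses~\eqref{eq:first}. This is~\eqref{eq:goal} for $K=5$.
\end{IEEEproof}

\subsection{Conclusion of the Proof}\label{app:end}
\paragraph*{Lower Bound}
This is~\eqref{eq:lb}.

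\paragraph*{Upper Bound}
For $K\geq5$, the variables $\vx$, $\vy^{(5)}$, and $\vy^{(K)}$ form a Markov chain. By the data-processing inequality, it suffices to treat $K=5$. We use~\eqref{eq:master} with $q=n-1$. By Lemma~\ref{lem:count},
\begin{equation}\label{eq:sum}
\E\sum_{i=1}^{n-1}\ln^+\frac1{\sigma_i}=\int_0^\infty\E\bigl(N(\mG,e^{-\tau})-1\bigr)^+d\tau\lesssim n+n\sum_{p\geq2}\frac{(\ln p)^2}{p^2}\lesssim n.
\end{equation}
Only one index lies outside $\sS$, and $\ln A_l\leq\lambda_0+1+2\ln n$ for every $l$ by~\eqref{eq:A}. Hence,
\begin{equation}\label{eq:level}
I(\vx;\vy)\leq cn+H(\lambda_0)+\E\lambda_0.
\end{equation}
We bound the last two terms by duality, using a discrete version of the Gamma distribution with shape parameter $1/2$ employed in~\cite{lapidoth,khanzadi}. Let $P=4n(1+\rho)$. Then $\E e^{2\lambda_0}\leq\E\|\va\|^2\leq P$. Consider the probability mass function $\exp(\lambda-e^{2\lambda}/P)/Z$ on the nonnegative integers, for which $Z\lesssim\sqrt P$. Entropy is at most cross-entropy, so
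\begin{equation*}
H(\lambda_0)+\E\lambda_0\leq\ln Z+1\leq\tfrac12\ln(1+\rho)+\tfrac12\ln n+c.
\end{equation*}
Substituting this into~\eqref{eq:level} and dividing by $n$ yields the upper bound in~\eqref{eq:main}.

\section{Proof of Theorem~\ref{thm:four}}\label{app:four}
Let $p_1=\lceil\ln\rho\rceil$. We use~\eqref{eq:master} with $q=n-N(\mG,e^{-5p_1})$. By Lemma~\ref{lem:count} with $K=4$,
\begin{equation*}
\E\sum_{i=1}^q\ln^+\frac1{\sigma_i}\leq\int_0^{5p_1}\E\,N(\mG,e^{-\tau})\,d\tau\lesssim p_1+n(\ln p_1)^2.
\end{equation*}
Next, $\ln A_l\leq\ln\rho+A_l/\rho$, and $\sum_l\E A_l\leq\sum_l\E A_l^2\lesssim n\rho$. Using Lemma~\ref{lem:count} once more, we obtain
\begin{equation*}
\E\sum_{l\notin\sS}\ln A_l\leq\E[n-q]\ln\rho+cn\lesssim p_1+n\ln p_1.
\end{equation*}
Finally, $H(\lambda_0)\lesssim\ln(n\rho)$ by the duality bound in Appendix~\ref{app:end}. Hence, $C_n(\rho)\lesssim(\ln\ln\rho)^2+\ln(\rho)/n$. The theorem follows by letting $n\to\infty$.

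\begin{thebibliography}{99}
\bibitem{mitra} P.~P. Mitra and J.~B. Stark, ``Nonlinear limits to the information capacity of optical fibre communications,'' \emph{Nature}, vol.~411, pp.~1027--1030, 2001.
\bibitem{essiambre} R.-J. Essiambre, G.~Kramer, P.~J. Winzer, G.~J. Foschini, and B.~Goebel, ``Capacity limits of optical fiber networks,'' \emph{J. Lightw. Technol.}, vol.~28, no.~4, pp.~662--701, 2010.
\bibitem{secondini} M.~Secondini and E.~Forestieri, ``Scope and limitations of the nonlinear Shannon limit,'' \emph{J. Lightw. Technol.}, vol.~35, no.~4, 2017.
\bibitem{kyk} G.~Kramer, M.~I. Yousefi, and F.~R. Kschischang, ``Upper bound on the capacity of a cascade of nonlinear and noisy channels,'' in \emph{Proc. IEEE Inf. Theory Workshop}, 2015, arXiv:1503.07652.
\bibitem{ykk} M.~I. Yousefi, G.~Kramer, and F.~R. Kschischang, ``Upper bound on the capacity of the nonlinear Schr\"odinger channel,'' in \emph{Proc. Can. Workshop Inf. Theory}, 2015, arXiv:1502.06455.
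\bibitem{turitsyn} K.~S. Turitsyn, S.~A. Derevyanko, I.~V. Yurkevich, and S.~K. Turitsyn, ``Information capacity of optical fiber channels with zero average dispersion,'' \emph{Phys. Rev. Lett.}, vol.~91, 203901, 2003.
\bibitem{yk} M.~I. Yousefi and F.~R. Kschischang, ``On the per-sample capacity of nondispersive optical fibers,'' \emph{IEEE Trans. Inf. Theory}, vol.~57, no.~11, 2011.
\bibitem{kramer} G.~Kramer, ``Autocorrelation function for dispersion-free fiber channels with distributed amplification,'' \emph{IEEE Trans. Inf. Theory}, vol.~64, no.~7, 2018.
\bibitem{yousefi} M.~I. Yousefi, ``The asymptotic capacity of the optical fiber,'' arXiv:1610.06458, 2016.
\bibitem{sefidgaran} M.~Sefidgaran and M.~Yousefi, ``Lower bound on the capacity of the continuous-space SSFM model of optical fiber,'' \emph{IEEE Trans. Inf. Theory}, vol.~68, 2022, arXiv:2011.11341.
\bibitem{khanzadi} M.~R. Khanzadi, G.~Durisi, and T.~Eriksson, ``Capacity of SIMO and MISO phase-noise channels with common/separate oscillators,'' \emph{IEEE Trans. Commun.}, vol.~63, no.~9, 2015, arXiv:1409.0561.
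\bibitem{lapidoth} A.~Lapidoth, ``On phase noise channels at high SNR,'' in \emph{Proc. IEEE Inf. Theory Workshop}, 2002, pp.~1--4.
\bibitem{lm} A.~Lapidoth and S.~M. Moser, ``Capacity bounds via duality with applications to multiple-antenna systems on flat-fading channels,'' \emph{IEEE Trans. Inf. Theory}, vol.~49, no.~10, pp.~2426--2467, 2003.
\bibitem{yang} S.~Yang and S.~Shamai (Shitz), ``On the multiplexing gain of discrete-time MIMO phase noise channels,'' \emph{IEEE Trans. Inf. Theory}, vol.~63, no.~4, 2017.
\bibitem{morgenshtern} V.~I. Morgenshtern, E.~Riegler, W.~Yang, G.~Durisi, S.~Lin, B.~Sturmfels, and H.~B\"olcskei, ``Capacity pre-log of noncoherent SIMO channels via Hironaka's theorem,'' \emph{IEEE Trans. Inf. Theory}, vol.~59, no.~7, 2013.
\bibitem{koliander} G.~Koliander, E.~Riegler, G.~Durisi, and F.~Hlawatsch, ``Degrees of freedom of generic block-fading MIMO channels without a priori channel state information,'' \emph{IEEE Trans. Inf. Theory}, vol.~60, no.~12, 2014.
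\bibitem{greengard} L.~Greengard and V.~Rokhlin, ``A fast algorithm for particle simulations,'' \emph{J. Comput. Phys.}, vol.~73, pp.~325--348, 1987.
\bibitem{herman} M.~R. Herman, ``Une m\'ethode pour minorer les exposants de Lyapounov et quelques exemples montrant le caract\`ere local d'un th\'eor\`eme d'Arnold et de Moser sur le tore de dimension 2,'' \emph{Comment. Math. Helv.}, vol.~58, pp.~453--502, 1983.
\bibitem{craig} W.~Craig and B.~Simon, ``Subharmonicity of the Lyaponov index,'' \emph{Duke Math. J.}, vol.~50, pp.~551--560, 1983.
\bibitem{esseen} C.~G. Esseen, ``On the Kolmogorov--Rogozin inequality for the concentration function,'' \emph{Z. Wahrscheinlichkeitstheorie verw. Geb.}, vol.~5, pp.~210--216, 1966.
\bibitem{bcr} J.~Bochnak, M.~Coste, and M.-F. Roy, \emph{Real Algebraic Geometry}. Berlin: Springer, 1998.
\end{thebibliography}
\end{document}
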